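\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{A short proof of non-existence for heat equations with Osgood nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laister, Robinson and Sier\.z\k{e}ga constructed functions $f_k$ that satisfy the Osgood condition, and showed that if $k>q(1+2/n)$ then $u_t=\Delta u+f_k(u)$ has no local integral solution for some non-negative initial condition in $L^q(\R^n)$. We prove their theorem in a few lines by evaluating the Duhamel formula at a single, arbitrary point. The proof contains two estimates, each of which bounds an integral from below by a lower bound for the integrand times a volume. A second proof, only slightly longer, gives the same conclusion for all $k>1+2q/n$. This threshold cannot be lowered.
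\end{abstract}

\section{Introduction}

This note concerns non-negative solutions of
\begin{equation}\label{eq:PDE}
u_t=\Delta u+f(u),\qquad u(0)=u_0,
\end{equation}
on $\R^n$. Our standing assumptions are:
\begin{itemize}
\item[(H1)] $0\le u_0\in L^q(\R^n)$, where $1\le q<\infty$;
\item[(H2)] $f:[0,\infty)\to[0,\infty)$ is non-decreasing.
\end{itemize}
If $f$ is also locally Lipschitz and satisfies the Osgood condition
\begin{equation}\label{eq:Osgood}
\int_1^\infty\frac{\dee s}{f(s)}=\infty,
\end{equation}
then bounded data give global solutions. Laister, Robinson and Sier\.z\k{e}ga \cite[Theorem 4.1]{LRS1} discovered that data in $L^q$ need not give a solution at all, even in the following weak sense. We put $f(\infty)=\sup f$ and
\[
G(x,t)=(4\pi t)^{-n/2}\e^{-|x|^2/4t},\qquad S(t)g=G(\cdot,t)*g.
\]

\begin{definition}[{\cite[p.~78]{QS}}]
A measurable function $u:\R^n\times[0,T)\to[0,\infty]$ is a \emph{local integral solution} of \eqref{eq:PDE} if, almost everywhere in $\R^n\times(0,T)$, it is finite and satisfies
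\begin{equation}\label{eq:mild}
u(x,t)=[S(t)u_0](x)+\int_0^t\!\!\int_{\R^n}G(x-y,t-s)f(u(y,s))\,\dee y\,\dee s.
\end{equation}
\end{definition}

Our aim is to simplify the proof of their theorem. The argument in \cite{LRS1} has three stages. First, $S(t)u_0$ is bounded below on a region $|x|\le t^\beta$, using a rescaling, a positive minimum on the unit sphere and radial monotonicity. Next, \eqref{eq:mild} is integrated over a ball, and the resulting triple integral is estimated to show that $u(t)\notin L^1_{\rm loc}$. Finally, non-existence is deduced with the help of a linear lower bound on $f$. The later proof in \cite{LRS2}, written for bounded domains, removes the exponent $\beta$ and uses the maximum principle, but has the same three stages. There is a short argument in \cite[Theorem 3.3]{LRSV}, but it excludes only solutions that are bounded in $L^q$. The stronger conclusion of \cite[Theorem 4.1]{LRSV} is for $q=1$.

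Here the first stage takes one line, because we look at a ball of radius $r$ only after a delay $r^2$, when the heat kernel is of order $r^{-n}$ throughout the ball. The other two stages are replaced by a single inequality, because we do not integrate in $x$: the right-hand side of \eqref{eq:mild} is seen directly to be infinite at every point. By repeating the one-line estimate along a straight path we also settle the range of exponents left open in \cite[Section 5]{LRS1}. We have not found this extension in the literature.

Several ingredients are borrowed. The initial condition in our first proof, and the insertion of $u\ge S(t)u_0$ into the source term, come from \cite{LRS1}; cylinders of parabolic size are used in \cite{LRS2}. Lower bounds for the heat flow of the characteristic function of a ball are central to \cite{LRSV}, whose construction of initial data we follow in our second proof. Positivity of the kernel is a familiar route to complete blow-up in the sense of \cite{BC}; see the discussion after the proof of Theorem 4.1 in \cite{LRSV}, and \cite{T} for $f(u)=u^{1+2/n}$. The iteration in our second proof is modelled on the chains of balls used to prove Gaussian lower bounds \cite{FS}.

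Section 2 gives the linear estimate and Section 3 recalls the nonlinearities of \cite{LRS1}. The theorem and its sharp form are proved in Section 4. Section 5 discusses sharpness and the Dirichlet problem.

\section{An estimate for the heat equation}

Let $B(a,r)$ be the open ball with centre $a$ and radius $r$. We write $\omega_nr^n$ for its volume and $\chi_{B(a,r)}$ for its characteristic function, and we fix
\[
c=\omega_n(12\pi)^{-n/2}\e^{-25/4}.
\]

\begin{lemma}\label{lem:ball}
If $|a-b|\le3r$ and $r^2\le t\le3r^2$, then $S(t)\chi_{B(a,r)}\ge c$ on $B(b,r)$.
\end{lemma}

\begin{proof}
For $x\in B(b,r)$ and $y\in B(a,r)$ we have $|x-y|\le5r$, so that $G(x-y,t)\ge(12\pi r^2)^{-n/2}\e^{-25/4}$. Integrate over $y\in B(a,r)$.
\end{proof}

The theorem of \cite{LRS1} needs only the case $a=b=0$.

\section{The Osgood functions $f_k$}

The following construction is from \cite[Section 3]{LRS1}. Let $k>1$, $\phi_0>2^{1/(k-1)}$ and $\phi_{i+1}=\phi_i^k$. Then $\phi_{i+1}>2\phi_i$, so $\phi_i\to\infty$. Set
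\[
f_k(s)=\begin{cases}
(1-\phi_0^{1-k})s^k,&0\le s\le\phi_0,\\
\phi_{i+1}-\phi_i,&\phi_i\le s\le\phi_{i+1}/2,\quad i\ge0,
\end{cases}
\]
and interpolate linearly across the remaining intervals. This function is locally Lipschitz and non-decreasing. It satisfies \eqref{eq:Osgood}, since the integral of $1/f_k$ over $[\phi_i,\phi_{i+1}/2]$ tends to $1/2$. Apart from monotonicity, we use only the bound
\begin{equation}\label{eq:growth}
f_k(\phi_i)=\phi_{i+1}-\phi_i\ge\tfrac12\phi_i^k.
\end{equation}

\section{Non-existence of integral solutions}

Let $u:\R^n\times[0,T)\to[0,\infty]$ be measurable and satisfy \eqref{eq:mild} almost everywhere, and denote the right-hand side of \eqref{eq:mild} by $U(x,t)\in[0,\infty]$. Since $U=u$ almost everywhere, $U$ itself satisfies \eqref{eq:mild} at \emph{every} point of $\R^n\times(0,T)$.

We begin with the main theorem of \cite{LRS1}, with a pointwise conclusion.

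\begin{theorem}\label{thm:main}
Let $1\le q<\infty$, $k>q(1+2/n)$ and $f=f_k$. There is a non-negative $u_0\in L^q(\R^n)$ such that, for every $T>0$ and every $u$ as above, $U\equiv\infty$ on $\R^n\times(0,T)$. In particular \eqref{eq:PDE} has no local integral solution, and there is no $t>0$ at which $u(t)$ both satisfies \eqref{eq:mild} and belongs to $L^1_{\rm loc}(\R^n)$.
\end{theorem}

\begin{proof}
Choose $\alpha$ with $(n+2)/k<\alpha<n/q$, and let $u_0=|x|^{-\alpha}\chi_{B(0,1)}\in L^q(\R^n)$. For $0<r\le1$ we have $u_0\ge r^{-\alpha}\chi_{B(0,r)}$, so Lemma \ref{lem:ball} gives
\[
U(y,s)\ge[S(s)u_0](y)\ge cr^{-\alpha}\quad\text{on}\quad Q_r=B(0,r)\times(r^2,2r^2),
\]
provided that $2r^2<T$. Fix $(x,t)\in\R^n\times(0,T)$. If $r$ is small then $2r^2<t$ and, by continuity, $G(x-y,t-s)\ge\frac12G(x,t)$ for all $(y,s)\in Q_r$. Keeping only the integral over $Q_r$ in \eqref{eq:mild}, we obtain
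\[
U(x,t)\ge\tfrac12G(x,t)\,\omega_nr^{n+2}f(cr^{-\alpha}).
\]
Take $r=(c/\phi_i)^{1/\alpha}$. By \eqref{eq:growth} the right-hand side is at least a fixed positive multiple of $\phi_i^{\,k-(n+2)/\alpha}$, which tends to infinity with $i$.
\end{proof}

This completes the proof of the theorem of \cite{LRS1}. It used only the heat produced in one small cylinder. To lower the exponent, observe that if $cr^2f(\lambda)\ge\lambda$, then a cylinder of this size on which $U\ge\lambda$ produces enough heat to make $U\ge\lambda$ on a neighbouring ball. The level $\lambda$ can therefore be carried to any point we like.

\begin{theorem}\label{thm:sharp}
Let $1\le q<\infty$. The conclusions of Theorem \ref{thm:main} hold for every $f$ satisfying {\rm(H2)} and
\begin{equation}\label{eq:limsup}
\limsup_{s\to\infty}s^{-(1+2q/n)}f(s)=\infty.
\end{equation}
In particular, by \eqref{eq:growth}, they hold for $f_k$ whenever $k>1+2q/n$.
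\end{theorem}

\begin{proof}
For $i\ge1$ choose $\lambda_i\ge i$ with $cf(\lambda_i)\ge4^i\lambda_i^{1+2q/n}$, and put $r_i=2^{-i}\lambda_i^{-q/n}$. Then $cr_i^2f(\lambda_i)\ge\lambda_i$. Since $\lambda_ir_i^{n/q}=2^{-in/q}$ is summable,
\[
u_0=c^{-1}\sum_{i\ge1}\lambda_i\chi_{B(0,r_i)}\in L^q(\R^n).
\]
Fix $(x,t)\in\R^n\times(0,T)$. Write $r=r_i$ and $\lambda=\lambda_i$, with $i$ so large that $r^2\le t$ and $r|x|\le t$. For $0\le s\le t$ let $B_s=B(sx/t,r)$. These balls move with speed at most $1/r$, so by Lemma \ref{lem:ball}
\begin{equation}\label{eq:step}
S(\tau-s)\chi_{B_s}\ge c\quad\text{on }B_\tau\qquad\text{whenever}\quad r^2\le\tau-s\le3r^2.
\end{equation}

We claim that $U(\cdot,\tau)\ge\lambda$ on $B_\tau$ for all $\tau\in[r^2,t]$. For $\tau\le3r^2$ this follows from \eqref{eq:step} with $s=0$, because $u_0\ge c^{-1}\lambda\chi_{B_0}$. Suppose that it holds up to time $jr^2$ for some integer $j\ge3$, and let $jr^2<\tau\le\min\{(j+1)r^2,t\}$. Then $[\tau-2r^2,\tau-r^2]\subset[r^2,jr^2]$, so on $B_\tau$
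\[
U(\cdot,\tau)\ge f(\lambda)\int_{\tau-2r^2}^{\tau-r^2}S(\tau-s)\chi_{B_s}\,\dee s\ge cr^2f(\lambda)\ge\lambda.
\]
The claim follows by induction. Since $x\in B_t$, it gives $U(x,t)\ge\lambda_i$ for all large $i$, and hence $U(x,t)=\infty$.
\end{proof}

\section{Discussion}

As noted in \cite[Section 3]{LRS1}, $f_k(s)\le2^ks^k$. Comparison with the power nonlinearity \cite{W} then gives local solutions for all non-negative data in $L^q(\R^n)$ when $k<1+2q/n$, and also when $k=1+2q/n$ if $q>1$. The threshold in Theorem \ref{thm:sharp} is therefore sharp, and for $q>1$ every value of $k$ is accounted for. The theorem does not cover $q=1$, $k=1+2/n$; for the finer behaviour in $L^1$ see \cite{LRSV}. The mechanism behind the improvement is the spreading familiar from reaction--diffusion equations \cite{AW}: the level $\lambda_i$ travels with speed at least $1/r_i$, and these speeds are unbounded.

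Now let $\Omega$ be a smooth bounded domain, with positive Dirichlet heat kernel $K_\Omega$. Under \eqref{eq:limsup}, Theorem 3.3 of \cite{LRSV} provides data with no solution bounded in $L^q(\Omega)$, and its authors ask whether blow-up in $L^1_{\rm loc}(\Omega)$ also occurs. The proof of Theorem \ref{thm:sharp} shows that it does. For this we quote the following bound from \cite[Theorem 2.1]{LRS2}, which goes back to \cite{vdB}: if the segment $[x,y]$ lies in $\Omega$ at distance at least $\varepsilon$ from $\partial\Omega$, then
\[
K_\Omega(x,y;t)\ge(1-2/\e)^n\,G(x-y,t)\qquad\text{for }0<t\le\varepsilon^2/n.
\]
After a translation, $B(0,3\varepsilon)\subset\Omega$ for some $\varepsilon>0$. Replace $c$ by $(1-2/\e)^nc$ and restrict $u_0$ to $\Omega$. If $|x|<\varepsilon$ and $i$ is large, then all the balls $B_s$ lie in $B(0,2\varepsilon)$ and $3r^2\le\varepsilon^2/n$. Hence \eqref{eq:step} holds for the Dirichlet semigroup, and the same induction gives $U=\infty$ on $B(0,\varepsilon)\times(0,T)$. Since $K_\Omega>0$ and $f(\infty)=\infty$, the integral equation then gives $U=\infty$ throughout $\Omega\times(0,T)$.

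\begin{thebibliography}{99}

\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978) 33--76.

\bibitem{BC} P. Baras, L. Cohen, Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation, J. Funct. Anal. 71 (1987) 142--174.

\bibitem{vdB} M. van den Berg, Gaussian bounds for the Dirichlet heat kernel, J. Funct. Anal. 88 (1990) 267--278.

\bibitem{FS} E.B. Fabes, D.W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, Arch. Rational Mech. Anal. 96 (1986) 327--338.

\bibitem{LRS1} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, Non-existence of local solutions for semilinear heat equations of Osgood type, J. Differential Equations 255 (2013) 3020--3028; arXiv:1303.7183.

\bibitem{LRS2} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, Gaussian lower bounds on the Dirichlet heat kernel and non-existence of local solutions for semilinear heat equations of Osgood type, arXiv:1307.6688 (whose numbering we use). See also: Non-existence of local solutions of semilinear heat equations of Osgood type in bounded domains, C. R. Math. Acad. Sci. Paris 352 (2014) 621--626.

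\bibitem{LRSV} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, A. Vidal-L\'opez, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016) 1519--1538; arXiv:1407.2444 (whose numbering we use).

\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States, Birkh\"auser, Basel, 2007.

\bibitem{T} B.T. Torebek, Instantaneous complete blow-up for the doubly critical semilinear heat equation, arXiv:2611.36014 (2026).

\bibitem{W} F.B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, Indiana Univ. Math. J. 29 (1980) 79--102.

\end{thebibliography}

\end{document}
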